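\documentclass{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}

\title{Convexity of the optimal favorable region for a principal Dirichlet eigenvalue in convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the positive principal Dirichlet eigenvalue of $-\Delta u=\lambda mu$ in a bounded convex domain $\Omega\subset\R^2$. The weight equals $\overline m>0$ on a set $E$ of prescribed area and $-\underline m<0$ elsewhere, and the unknown is $E$. We prove that, once $\underline m/\overline m$ exceeds a universal constant, there is a convex optimal set, for every $\Omega$ and every value of the area. If $\partial\Omega$ is of class $C^2$, it is the only optimal set. No symmetry of $\Omega$ and no smallness of $E$ are required.
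\end{abstract}
\noindent{\footnotesize \textbf{AMS-Subject Classification}. 49R05, 35R35, 35B50, 52A10, 92D25}

\section{Introduction}

Let $\Omega$ be a bounded domain and $\overline m,\underline m>0$. For $E\subset\Omega$, let $\lambda^1(E)$ be the positive principal eigenvalue of
\[
-\Delta u=\lambda\,(\overline m\chi_E-\underline m\chi_{\Omega\setminus E})\,u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
In the logistic model of Cantrell and Cosner \cite{CC}, this number decides whether a population survives in a habitat with favorable part $E$. The best arrangement of a given amount of resources solves
\begin{equation}\label{P}
\lambda_\eps=\min\{\lambda^1(E):E\subset\Omega,\ |E|=\eps\},\qquad 0<\eps<|\Omega| .
\end{equation}
Optimal sets exist and are superlevel sets of their eigenfunctions. The basic open questions concern their shape and position.

Problem \eqref{P} is a form of the composite membrane problem. In that setting Chanillo, Grieser, Imai, Kurata and Ohnishi \cite{CGIKO} conjectured that, in a convex domain, the optimal set is unique and convex, with some reservation about the range of sign-changing weights. They proved convexity for small contrast, and showed that Steiner symmetries of $\Omega$ are inherited. For sign-changing weights, the finest results concern $\eps\to0$. Ferreri and Verzini showed that an optimal \emph{ball} concentrates at maximal distance from $\partial\Omega$ \cite{FV1}, and later that the optimal sets of \eqref{P} are connected and nearly spherical in this limit \cite{FV2}. Regularity of planar free boundaries of this type is studied in \cite{CKT,FMP}. Convexity does not follow from a general principle: solutions of semilinear equations in convex planar domains may have nonconvex level sets \cite{HNS}, even if they are stable \cite{Z}.

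We prove the following.

\begin{theorem}\label{main}
There is a universal constant $C_0$ with the following property. Let $\underline m\ge C_0\overline m$, let $\Omega\subset\R^2$ be a bounded convex domain, and let $0<\eps<|\Omega|$. Then:
\begin{itemize}
\item[(i)] problem \eqref{P} has a convex optimal set;
\item[(ii)] if $\partial\Omega$ contains a $C^2$ arc of positive curvature, in particular if $\partial\Omega$ is of class $C^2$, then the optimal set is unique up to null sets.
\end{itemize}
\end{theorem}

Thus, in every smooth convex planar habitat with sufficiently hostile unfavorable zones, the optimal region is a single convex patch, whatever the amount of resources. The constant $C_0$ depends neither on $\Omega$ nor on $\eps$. The theorem does not settle the whole conjecture: we do not treat $\underline m<C_0\overline m$, uniqueness in polygons, or higher dimensions.

The proof has three steps. First, we let the domain vary too, and charge it through its support function. Minimizers of this auxiliary problem are so stable that the direction of $\nabla u$ and the function $P=|\nabla u|^2+2F(u)$, where $F$ is a primitive of the nonlinearity, are global coordinates. Second, in these coordinates the equation takes a form to which a sliding argument applies, so the auxiliary minimizer is unique. Third, we deform it to a disc and show that a suitable second order inequality, which implies convexity of $E$, persists. Only this last step needs $\underline m\ge C_0\overline m$. A duality argument then leads back to \eqref{P}.

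Several ideas are borrowed. Prescribing the boundary flux as a function of the normal goes back to Jerison \cite{J}. It was recently used for the planar Lane--Emden equation in \cite{BCDT,CLPZZ}, and in \cite{CLPZZ} the flux is deformed to a constant, as here. Those papers rely on a scaling invariance and on a known power concavity, and neither is available for \eqref{P}. Nodal sets of directional derivatives are used as in \cite{CaCh}, the comparison of Hessians with a family of exact solutions follows \cite{GM}, and the continuity method for convexity is that of \cite{APP,CF}.

Section \ref{aux} introduces the auxiliary problem, Sections \ref{hod}--\ref{conv} contain the three steps, and Section \ref{end} proves Theorem \ref{main}.

\subsection*{Notation}
\begin{itemize}
\item $\nu=(\cos\theta,\sin\theta)$ and $\tau=\nu^\perp=(-\sin\theta,\cos\theta)$.
\item $h_K(\theta)$ is the support function of $K$, and $\rho=h_K''+h_K$ its radius of curvature.
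\item $g=|\nabla u|$. Where $g\neq0$, the angle $\theta$ is defined by $\nabla u=-g\nu$, and $\kappa=\partial_\tau\theta$ is the curvature of the level line.
\item In Section \ref{conv}, $C$, $c'$ and the constants in $O(\cdot)$ are universal.
\end{itemize}

\section{An auxiliary problem}\label{aux}

After a dilation we may assume $\lambda_\eps\overline m=1$. Set
\[
a=\underline m/\overline m,\qquad \alpha=1+a,\qquad \Q_E(u)=\int\big(|\nabla u|^2+au^2\big)-\alpha\int_Eu^2 .
\]
A triple $(K,E,u)$ is \emph{admissible} if $K$ is a bounded convex domain, $E\subset K$, $u\in H^1_0(K)\setminus\{0\}$ and $\Q_E(u)\le0$. Let $\V(K)$ be the infimum of $|E|$ over such triples. Enlarging $E$ strictly lowers $\lambda^1(E)$. Hence $\V(\Omega)=\eps$, and the optimal sets of \eqref{P} are exactly those attaining $\V(\Omega)$.

A \emph{density} is a positive Lipschitz function $q$ on the circle with $\int q\nu\,d\theta=0$. We consider
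\begin{equation}\label{D}
\text{minimize}\quad \C=\alpha|E|+\int_0^{2\pi}h_Kq\,d\theta\quad\text{among admissible triples.}
\end{equation}
This problem is invariant under translations.

The cost controls the perimeter of $K$, and admissible functions satisfy $\int|\nabla u|^2\le\int u^2$. So, up to translations and subsequences, along a minimizing sequence the domains converge, the $L^2$-normalized functions converge in $L^2$, and $\chi_E$ converges weakly$^*$. Replacing the last limit by a superlevel set with the same integral, we obtain a minimizer. The same compactness holds if $q$ varies and converges uniformly to a density.

Let $f(u)=u$ for $u>1$ and $f(u)=-au$ for $u\le1$. Its primitive is given by $2F(u)=-au^2$ for $u\le1$ and $2F(u)=u^2-\alpha$ for $u\ge1$.

\begin{lemma}\label{EL}
Let $(K,E,u)$ minimize \eqref{D}. After multiplying $u$ by a constant,
\[
u>0,\qquad E=\{u>1\},\qquad -\Delta u=f(u)\ \text{ in }K .
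\]
Moreover $\partial K$ is of class $C^{2,\mu}$ for $\mu\in(0,1)$, it has positive curvature, $u$ is $C^{2,\mu}$ near $\partial K$, and
\begin{equation}\label{flux}
g^2\rho=q\quad\text{on }\partial K .
\end{equation}
\end{lemma}
\begin{proof}
We have $\Q_E\ge0$ on $H^1_0(K)$, since otherwise $E$ could be reduced. So $u$ is a principal eigenfunction, which we take positive, and by the same argument $\{u>\ell\}\subset E\subset\{u\ge\ell\}$ for some $\ell\geq 0$. Since $\Delta u\ne0$ a.e., level sets are null.

Adding or removing a layer of area $v$ next to the level $\ell$ changes $\Q_E(u)$ by $\mp\alpha v(\ell^2+o(1))$. If $\ell=0$, a dilation by $1+s$ lowers $\Q$ by order $s$ at cost $O(s)$, and allows us to remove an area much larger than $s$. So $\ell>0$, and we normalize $\ell=1$.

Let $\Gamma=\{u=1\}$ and $\zeta\in C_c^\infty(K\setminus\Gamma)$. Transport $(K,E,u+s\zeta)$ by $x\mapsto x+sX(x)$, with $X\in C^1$, and take the convex hull of the domain. Let $\C(s)$ and $\Q(s)$ be the resulting values. Restoring admissibility with a layer gives
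\begin{equation}\label{pert}
\C(s)+\Q(s)\ge\C(0)-o(|\Q(s)|).
\end{equation}
So $\C+\Q$ has zero derivative at $s=0$. As $K$ is convex, $u$ is in $H^2$ and is Lipschitz. Integrating by parts, we find
\begin{equation}\label{first}
\int_{\partial K}g^2\,X\cdot\nu\,d\mathcal H^1=\int_0^{2\pi}X(x(\theta))\cdot\nu\,q\,d\theta ,
\end{equation}
where $x(\theta)$ is the boundary point with normal $\nu$, which is unique for a.e.\ $\theta$.

A corner would produce an atom on the right side only, so $\partial K$ is $C^1$. Then $q\,d\theta$ is the image of $g^2d\mathcal H^1$ under the Gauss map, whence $\rho\ge\min q/\sup g^2$ as measures. Thus $\partial K$ is $C^{1,1}$, and on it $g$ is H\"older continuous and positive, by Hopf's lemma. This gives \eqref{flux}, and Schauder estimates conclude the proof.
\end{proof}

These bounds are uniform when $q$ ranges over a segment of densities.

\section{Nodal domains and hodograph coordinates}\label{hod}

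In this section $(K,E,u)$ minimizes \eqref{D}. We do not yet know that $\Gamma$ is regular.

\begin{lemma}\label{nodal}
For every direction $\xi$, the sets $\{u_\xi>0\}$ and $\{u_\xi<0\}$ are connected.
\end{lemma}
\begin{proof}
Take $X=\eta\xi$ in \eqref{pert}. Let $m=\alpha\chi_E-a$ and $B(\varphi,\zeta)=\int\nabla\varphi\cdot\nabla\zeta-m\varphi\zeta$. The Jacobian $1+s\eta_\xi$ is affine in $s$, and the new support function is
\[
h_K+s\eta\,\xi\cdot\nu+\tfrac{s^2}2\rho\,(\partial_\tau\eta)^2(\xi\cdot\nu)^2+o(s^2).
\]
The derivative $\Q'(0)$ is a linear functional of $\eta$ alone. When it vanishes, the second order terms in \eqref{pert} give
\begin{equation}\label{second}
\int_Ku_\xi^2|\nabla\eta|^2+\frac12\int_{\partial K}\rho\,u_\xi^2(\partial_\tau\eta)^2-2B(\eta u_\xi,\zeta)+B(\zeta,\zeta)\ge0 .
\end{equation}
Here the cross term has been integrated by parts, using $\Delta u_\xi=-mu_\xi$ off $\Gamma$.

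On $\partial K$ the function $u_\xi$ has exactly two zeros, both simple. So exactly two nodal domains $D_\pm$ reach $\partial K$, and near these zeros they meet along regular arcs. Suppose that there is a third nodal domain $D$; then $D\Subset K$.

Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Take $\eta_j=\chi(j|u_\xi|)(c_1^j\chi_D+c_2^j\chi_{D_+})$, mollified in the interior, with a unit vector $(c^j_1,c^j_2)$ chosen so that $\Q'(0)=0$. The first two terms in \eqref{second} are bounded by integrals of $|\nabla u_\xi|^2$ over $\{0<|u_\xi|<2/j\}$, so they tend to zero. In the limit,
\[
\varphi=u_\xi(c_1\chi_D+c_2\chi_{D_+}),\qquad (c_1,c_2)\ne0,
\]
satisfies $B(\varphi,\zeta)=0$ for all $\zeta$. Hence $\Delta\varphi=-m\varphi$ off $\Gamma$.

The arcs between $D_+$ and $D_-$ force $c_2=0$. The strong maximum principle then gives $\partial D\subset\Gamma$. So $u=1$ at both ends of a chord of $D$ parallel to $\xi$, while $u_\xi\neq0$ along it. This is impossible.
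\end{proof}

Set $P=g^2+2F(u)$. Where $g\ne0$, the equation gives a.e.
\begin{equation}\label{CR}
\nabla P=-2\operatorname{cof}(D^2u)\nabla u=2g^2(\nabla\theta)^\perp .
\end{equation}
Let $P_\partial(\theta)>0$ be the value of $P$ at the point of $\partial K$ with normal $\nu$.

\begin{proposition}\label{coord}
The function $u$ has a single critical point $x_*$, which is a nondegenerate maximum. With $T=P(x_*)$, the map $(\theta,P)$ is a $C^1$ diffeomorphism of $\overline K\setminus\{x_*\}$ onto $\{P_\partial(\theta)\le P<T\}$.
\end{proposition}
\begin{proof}
Let $\mathcal O$ be the component of $\{g\ne0\}$ containing $\partial K$. By \eqref{CR}, $(\theta,P)$ is a nonconstant, locally quasiregular map on $\mathcal O$ with H\"older continuous coefficient. So it is $C^1$, and its differential degenerates only at branch points \cite{AIM}. At a branch point with $\theta=\theta_0$, the function $g\sin(\theta-\theta_0)$, which is a directional derivative of $u$, would have at least four sectors of alternating sign. This contradicts Lemma \ref{nodal} and the Jordan curve theorem.

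For the same reason, critical points in $\overline{\mathcal O}\setminus\Gamma$ are nondegenerate. Near such a point $x_0$, we have $\nabla P=-2\det D^2u(x_0)\,(x-x_0)+o(|x-x_0|)$.

The curves $\theta=\text{const}$ are gradient lines of $P$, and $\nabla P$ points inward on $\partial K$. Follow them from $\partial K$, with $P$ increasing. Each approaches critical points with $P>0$, hence with $u>1$. So it converges to a local maximum of $P$, which is a nondegenerate maximum of $u$. The set of angles leading to a given maximum is open, so all the curves end at the same point $x_*$. Together with $x_*$ they fill an open and closed subset of $\overline K$, and the claim follows.
\end{proof}

In particular $\Gamma$ is a regular Jordan curve. By the partial hodograph transform it is analytic, and $u$ is smooth up to $\Gamma$ from each side \cite{KNS,CGK}. The quantities $\kappa$ and $g_\tau=\partial_\tau P/(2g)$ are continuous across $\Gamma$ and never vanish together.

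Regarding $u$ and $x$ as functions of $(\theta,P)$, we get from \eqref{CR}
\begin{equation}\label{jets}
x_\theta^\perp=2g^2x_P,\qquad u_P=\frac{g\kappa}{2(g^2\kappa^2+g_\tau^2)},\qquad u_\theta=\frac{-g^2g_\tau}{g^2\kappa^2+g_\tau^2}.
\end{equation}
So $E$ is strictly convex if $u_P>0$ on $\Gamma$.

\section{Uniqueness for the auxiliary problem}\label{uniq}

For $P>0$ and $0\le u\le M=\sqrt{P+\alpha}$, put
\[
w=P-2F(u),\qquad G(u,P)=\int_0^u\sqrt w\,du',\qquad G_*(P)=G(M,P).
\]
For $R<G_*(P)$, define $\G(R,P)=-G_{PP}(u,P)$ if $R=G(u,P)\ge0$, and $\G=0$ if $R\le0$. Then $\G$ is nondecreasing in $R$, and $\G_R=1/(4w^2)$ for $R>0$.

Given a minimizer, define on $\{0\le P<T\}$
\[
(Z,R)=\begin{cases}\big(x\cdot\nu+2G_P(u,P),\ G(u,P)\big)&\text{if }P\ge P_\partial(\theta),\\ \big(h_K,\ \tfrac12(P-P_\partial)\rho\big)&\text{if }P\le P_\partial(\theta).\end{cases}
\]
In the first region $w=g^2$ and $du=-g\,\nu\cdot dx$. Hence $Z_\theta=x\cdot\tau$ and $Z_P=2G_{PP}$. Also, \eqref{jets} gives $\tau\cdot x_\theta=2gu_P$. In both regions we obtain
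\begin{equation}\label{Zeq}
Z_P=-2\G(R,P),\qquad Z_{\theta\theta}+Z=2R_P ,
\end{equation}
and $Z$, $Z_\theta$, $R$ are continuous.

Let $H$ solve $H''+H=q/2$ with vanishing first Fourier modes. It is the support function of a convex body with Steiner point at the origin, so $H>0$. Set
\[
\Theta(\theta,P)=-H(\theta)+\frac12\int_0^PZ(\theta,P')\,dP' .
\]
By \eqref{flux}, $R(\theta,0)=-q/2$. Therefore $\Theta_{\theta\theta}+\Theta=R$, the derivatives $\Theta_{\theta\theta}$ and $\Theta_{PP}$ are continuous for $P<T$, and
\begin{equation}\label{Theq}
\Theta_{PP}+\G(\Theta_{\theta\theta}+\Theta,P)=0,\qquad \Theta(\cdot,0)=-H,\qquad \Theta_P(\cdot,0)=\tfrac12h_K .
\end{equation}
At $P=T$, up to first Fourier modes, $\Theta=G_*(T)$ and $\Theta_P=G_*'(T)$.

Let $j(u)=\int_1^uw^{-1/2}du'$ for $u\ge1$, and $j=0$ for $u\le1$. Since $uf-2F=\alpha\chi_{\{u>1\}}$, we have $G-PG_P=\frac12u\sqrt w+\frac\alpha2j$. In particular
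\[
\gamma(P):=G_*-PG_*'=\tfrac\alpha2j(M)=\tfrac\alpha2\arctan\sqrt{P+a},\qquad\text{and}\qquad \gamma'<\frac{\gamma}{2P}.
\]

\begin{lemma}\label{barrier}
For $s>1$ let $b_s=\sqrt{T/s}\int_{T/s}^T\gamma(z)z^{-2}dz$ and
\[
\Theta^s(\theta,P)=s^{-1}\Theta(\theta,sP)+b_s\sqrt P,\qquad 0\le P\le T/s .
\]
Then $R^s:=\Theta^s_{\theta\theta}+\Theta^s$ equals $G_*(T/s)$ at $P=T/s$. For $0<P<T/s$ we have $R^s<G_*(P)$ and $\Theta^s_{PP}+\G(R^s,P)<0$.
\end{lemma}
\begin{proof}
Let $N=\G+P\G_P+R\G_R$. We first claim that
\begin{equation}\label{Nineq}
k\Big(\G_R-\frac1{4P^2}\Big)<N\qquad\text{for }0<k<\gamma(P),\ R\ne0 .
\end{equation}
For $R<0$ this is clear. For $R>0$, in the variables $(R,P)$ we have $w_R=-2f/\sqrt w$ and $w_P=1+2fG_P/\sqrt w$. Hence
\[
N_R=\frac{w-Pw_P-Rw_R}{2w^3}=\frac{\alpha(\sqrt w+uj)}{2w^{7/2}}\,\chi_{\{u>1\}} .
\]
For $0<u\le1$ this gives $N=0$, and \eqref{Nineq} follows from $w>P$. For $u>1$ we have $N>0$. Writing $u=M\cos\phi$, so that $j(M)-j(u)=\phi$, we find
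\[
\partial_R(N-\gamma\G_R)=\frac{\alpha M(\sin\phi-\phi\cos\phi)}{2w^{7/2}}>0 .
\]
So $N>\gamma(\G_R-1/(4P^2))$ for $u>1$ as well, and \eqref{Nineq} is proved.

The first assertion of the lemma follows from $(G_*/P)'=-\gamma/P^2$. For the others, fix $\theta$ and $P_1<T$, and put $P(s)=P_1/s$ and $r(s)=R^s(\theta,P(s))/P(s)$. Then
\[
sr'(s)=\frac{k}{P(s)},\qquad k=\gamma(T/s)\sqrt{P_1/T}<\gamma(P(s)),
\]
because $\gamma(P)/\sqrt P$ is decreasing. Thus $r$ grows more slowly than $G_*/P$ along the path, so $R^s<G_*$. By \eqref{Nineq}, except for at most one value of $s$,
\[
s\frac d{ds}\Big[P\,\G(Pr,P)-\frac r4\Big]=P\Big[k\Big(\G_R-\frac1{4P^2}\Big)-N\Big]<0 .
\]
Integrating and using $r(s)-r(1)=b_s/\sqrt P$, we get
\[
P\,\G(R^s,P)<P_1\G(R,P_1)+\tfrac14b_sP^{-1/2}=-P\,\Theta^s_{PP}.\qedhere
\]
\end{proof}

\begin{proposition}\label{unique}
For every density $q$, the minimizer of \eqref{D} is unique up to translations.
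\end{proposition}
\begin{proof}
Let $\Theta$ and $\tilde\Theta$ correspond to two minimizers, with $T\ge\tilde T$, and put $s_0=T/\tilde T$. For $s>s_0$ let
\[
D^s=\Theta^s+P\,e_s\cdot\nu-\tilde\Theta\qquad\text{on }\{0\le P\le T/s\},
\]
where $e_s\in\R^2$ is chosen so that $D^s$ has no first Fourier modes at $P=T/s$. At that level $D^s_{\theta\theta}+D^s=G_*-\tilde R>0$, so $D^s>0$ there, as for $H$. At $P=0$ we have $D^s=(1-1/s)H>0$. For large $s$, $D^s\ge H-o(1)>0$ everywhere.

Decrease $s$. At a first interior zero of $D^s$ we would have $R^s\ge\tilde R$ and $D^s_{PP}\ge0$, whereas Lemma \ref{barrier} and \eqref{Theq} give $D^s_{PP}<0$. Hence $D^{s_0}\ge0$.

Suppose that $s_0>1$. The mean of $D^{s_0}$ in $\theta$ vanishes at $P=\tilde T$. Since $G_*''=-\gamma'/P$, its derivative there is
\[
G_*'(T)+\frac{b_{s_0}}{2\sqrt{\tilde T}}-G_*'(\tilde T)=\int_{\tilde T}^T\Big(\frac{\gamma}{2z^2}-\frac{\gamma'}z\Big)dz>0 .
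\]
This contradicts $D^{s_0}\ge0$, so $T=\tilde T$.

Now $D^1\ge0$ vanishes at $P=0$, and \eqref{Theq} gives $h_K+2e_1\cdot\nu\ge h_{\tilde K}$. Exchanging the roles, $K$ and $\tilde K$ are translates of each other. By \eqref{flux} the two functions have the same Cauchy data on the boundary. Unique continuation, first outside $E$ and then inside, shows that they coincide.
\end{proof}

By the compactness in Section \ref{aux}, the minimizer depends continuously on $q$ along a segment of densities. Schauder estimates for \eqref{CR} show that $(\theta,P)$ varies continuously in $C^1$ away from $x_*$. The Hessian of $u$ therefore varies continuously on each side of $\Gamma$.

\section{Convexity for the auxiliary problem}\label{conv}

The aim of this section is the following.

\begin{proposition}\label{convex}
There is a universal $C_0$ such that, if $a\ge C_0$, then for every density $q$ the set $E$ minimizing \eqref{D} is strictly convex.
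\end{proposition}

We assume throughout that $a$ is large, and use the variables
\[
t=\log(P+\alpha),\qquad \sigma=ae^{-t}\in(0,1),\qquad \omega=g^2e^{-t},\qquad p=\omega^{-3/2}u_\theta .
\]
Here $\omega$ is a function of $(u,t)$. For $u\le1$ it equals $1-e^{-t}-\sigma(1-u^2)$. On $\Gamma$ we also write $\delta=1/g=(e^t-1)^{-1/2}<a^{-1/2}$.

Eliminating $Z$ from \eqref{Zeq} gives $(g^{-3}u_\theta)_\theta+4(gu_P)_P+2u_P/g=0$ on each side of $\Gamma$. That is,
\begin{equation}\label{pde}
p_\theta+4\sqrt\omega\,u_{tt}+\frac{4(1-\omega)u_t+2\omega_uu_t^2}{\sqrt\omega}=0 .
\end{equation}
This identity is local, so it holds for any solution of $-\Delta u=f(u)$ for which $(\theta,t)$ are coordinates.

\subsection{Model solutions}

For $\beta\in\R$ let $k=\sqrt{1+\beta^2}$, and for $\beta\neq0$ let $c_*(\beta)=1/\cos(\pi/2k)$. Fix a smooth even function $c(\beta)$ with $0\le c\le c_*$, with $c=0$ for $|\beta|\le1$ and $c=c_*$ for $|\beta|\ge2$. Then $c<5/2$. Consider the solutions of $-\Delta V=V$
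\[
V(x_1,y)=c(\beta)\cos y+X\cos ky,\qquad X=e^{-\beta x_1}X_0>0,\quad |y|\le\pi/2k .
\]
For $|\beta|\le1$, $\log V$ is concave with degenerate Hessian. For $|\beta|\ge2$, the level set $\{V=1\}$ consists of the straight lines $|y|=\pi/2k$.

Let $\Sigma$ be the set of $2$-jets of these functions, and of their rigid copies, at points where $V\ge1$ and $|\nabla V|^2+V^2\ge\alpha$. By symmetry we may take $\beta,y\ge0$ in computations. Put $U=X\cos ky$. The angle $\vartheta$ of $-\nabla V$ satisfies $g\cos\vartheta=\beta U$ and $g\sin\vartheta=kX\sin ky+c\sin y$. Direct computation gives
\begin{align}
g^2+V^2&=k^2X^2+2cX(\cos y\cos ky+k\sin y\sin ky)+c^2\le(kX+c)^2,\label{PV}\\
g\kappa&=\beta g\cos\vartheta+V\cos^2\vartheta-\beta c\sin y\sin2\vartheta,\label{kV}\\
g_\tau&=\beta g\sin\vartheta+V\sin\vartheta\cos\vartheta+\beta c\sin y\cos2\vartheta.\label{gV}
\end{align}
By \eqref{PV}, $kX\ge\sqrt\alpha-3$ on $\Sigma$. Since $|D^2V|\ge\beta^2X$, bounded jets have bounded parameters. Hence $\Sigma$ is closed.

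\begin{lemma}\label{section}
Let $V\ge1$ and $g^2+V^2>\alpha$ at a point $x_0$. Then there is a smooth function $\mathcal B$, defined near $(V(x_0),\nabla V(x_0))$, such that each $(z,\pi,\mathcal B(z,\pi))$ with $z\geq1$ belongs to $\Sigma$, and $D^2V=\mathcal B(V,\nabla V)$ near $x_0$.
\end{lemma}
\begin{proof}
Let $y>0$. The right side of the equality in \eqref{PV} has positive $X$-derivative, and its $y$-derivative is $2cX\beta^2\sin y\cos ky\ge0$. Also $V_X\ge0>V_y$. So $(X,y)\mapsto(V,g)$ is a local diffeomorphism, and we keep $\beta$ fixed and vary $X$, $y$ and the rotation.

If $y=0$, we vary $\beta$, $X$ and $y$. The Jacobian of $(V,\nabla V)$ is then $\pm(X-\beta c')(c+k^2X)$. It does not vanish, since $\beta c'\le0$ for $|\beta|\ge2$, and $X$ is large for $|\beta|\le2$.
\end{proof}

For $\beta=0$ we have $\kappa=g_\tau=0$ wherever $g\neq0$. We now describe the other jets of $\Sigma$ at the level $1$. Along the curve $\{u=1\}$, at points where $p\ne0$, let
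\[
L=\frac{d}{dt}\log|p|=\frac1p\Big(p_t-\frac{u_t}{u_\theta}\,p_\theta\Big).
\]

\begin{lemma}\label{trace}
There is a smooth function $\psi(t,p)$, even in $p$, such that
\[
0\le\psi\le\tfrac12,\qquad \psi=0\ \text{ for }|p|\le\frac1{3\delta},\qquad |\partial_t^i(p\partial_p)^j\psi|\le C\ \text{ for }i+j\le2,
\]
and the following holds. The jets of $\Sigma$ with $V=1$, $t>\log\alpha$ and $\beta\neq0$ are those with $p\neq0$ and $u_t=\psi(t,p)$. Near each of them, $\Sigma$ contains a smooth graph $u_t=\Psi^+(u,t,p)$, $u\ge1$, formed by the jets of nearby models. Moreover:
\begin{itemize}
\item[(a)] if $|\beta|\le2$, then $|p|\geq1/(3\delta)$ and the model has $L\ge\frac12-C\delta^2-C\delta(1-2\psi)$;
\item[(b)] if $|\beta|\ge2$, then $\psi=0$, and $|V_\theta|$ has positive $t$-derivative along $\{V=1\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\beta\ge2$. On the line $y=\pi/2k$ we have $\kappa=0$ and $g_\tau=\beta(g-g_1)$, where $g_1=\tan(\pi/2k)<1$. By \eqref{jets}, $V_t=0$ and $|V_\theta|=g^2/(\beta(g-g_1))$. This has positive derivative in $g$, has negative derivative in $\beta$, and tends to $0$ as $\beta\to\infty$. In particular (b) holds.

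Let $0<\beta\le3$. On $\{V=1\}$ we have $U=1-c\cos y$ and $\cos\vartheta=\delta\beta U$, and $y$ solves
\[
\cot ky=\frac{\delta kU}{\sin\vartheta-\delta c\sin y}.
\]
By the implicit function theorem, $y=\pi/2k+O(\delta)$ is smooth in $(\beta,c,\delta)$, up to $\beta=0$ and $\delta=0$. Formulas \eqref{kV}, \eqref{gV} and \eqref{jets} yield
\[
V_t=\tfrac12UA_1,\qquad |p|=\frac{A_2}{\delta\beta},
\]
where $A_1,A_2$ are smooth in $(\beta,c,\delta)$ and equal $1$ for $\delta=0$. For $c=0$ one finds $A_1=1$ and $A_2=\sqrt{(1+\delta^2)(1-\delta^2\beta^2)}$. Hence
\[
A_1=1+O(c\delta),\qquad \partial_\delta A_2=O(c+\delta).
\]

For small $\delta$, the map $\beta\mapsto1/(\delta|p|)$ is a diffeomorphism close to the identity. So $V_t$ is a smooth function of $\delta$ and $1/(\delta|p|)$. Extended by zero for larger $\beta$, it defines $\psi$, with the stated bounds on its derivatives.

We have $U\ge0$, and $\cos y>2/5$ whenever $c>0$. Therefore $0\le2\psi\le1-c/3$. Since $\frac{d}{dt}\log\delta=-\frac12(1+\delta^2)$, we get $L=\frac12+O(\delta^2+c\delta)$, which gives (a).

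Finally, $(X,y)\mapsto(V,t)$ is a local diffeomorphism, and for $V=1$ and fixed $t$ the $\beta$-derivative of $p$ is nonzero. This gives $\Psi^+$.
\end{proof}

\subsection{A class of solutions preserved by deformation}

For $0\le u\le1$ set
\[
\Psi(u,t,p)=\psi(t,p)\,u-\tfrac18\sigma(1-u^2).
\]
We call a minimizer of \eqref{D} \emph{good} if
\begin{itemize}
\item[(G1)] $u_t>\max\{0,\Psi(u,t,p)\}$ in $\overline K\setminus E$;
\item[(G2)] no $2$-jet of $u$ in $\overline E$, taken from inside, belongs to $\Sigma$.
\end{itemize}
By \eqref{jets} and (G1), a good minimizer has a strictly convex set $E$.

Given $q$, join it by a segment to a constant density. Goodness is an open condition along this segment, because $\Sigma$ is closed. So Proposition \ref{convex} follows from the next two lemmas.

\begin{lemma}
If $q$ is constant, the minimizer is good.
\end{lemma}
\begin{proof}
By Proposition \ref{unique}, $K$ is a disc and $u$ is radial. So $p=0$, $\psi=0$ and $u_t>0$, which gives (G1).

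In $E$, $u$ is a multiple of the Bessel function $J_0(r)$. It is strictly log-concave and has $g_\tau=0$, and $\kappa>0$ away from the center. On the other hand, models with $\beta,y>0$ have $g_\tau>0$, by \eqref{gV}. Models with $\beta=0$ have $\kappa=0$ or a degenerate critical point. At $y=0$ we have $V_{x_1x_1}=V_{x_1}^2/(V-c)\ge V_{x_1}^2/V$, which excludes strict log-concavity. So (G2) holds.
\end{proof}

\begin{lemma}\label{closed}
A limit $u$ of good minimizers $u_n$ along the segment is good.
\end{lemma}
\begin{proof}
The inequality in (G1) holds weakly for $u$. It is strict on $\partial K$, where $\kappa>0$ and $\Psi<0$. We rule out contact inside $E$, outside $\overline E$, and on $\Gamma$.

\smallskip
\emph{Step 1: inside $E$.} Suppose that $u$ and a model $V$ have the same $2$-jet at $x_0\in E$. They do not coincide near $x_0$: otherwise they would coincide in $E$, whereas the component of $\{V>1\}$ through $x_0$ is unbounded. So $u-V$ has a harmonic leading term of degree at least $3$. The traceless matrix field
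\[
D^2u-\mathcal B(u,\nabla u)=D^2(u-V)+O\big(|u-V|+|\nabla u-\nabla V|\big)
\]
therefore has an isolated zero of nonzero index at $x_0$. For large $n$, the same field built from $u_n$ has a zero near $x_0$. This contradicts (G2) for $u_n$.

\smallskip
\emph{Step 2: outside $\overline E$.} Write $u_t=\Psi+W$ and
\[
J(u,t,p)=\Psi_u-\frac32\,\frac{\omega_t+\omega_u\Psi}{\omega}=\Psi_u+\frac32-\frac32\,\frac{1+2\sigma u\Psi}{\omega}.
\]
From the definition of $p$,
\begin{align}
p_t&=Jp+\omega^{-3/2}(\Psi_pp_\theta+W_\theta)-\tfrac32\,\omega_u\omega^{-1}Wp,\label{pt}\\
u_{tt}&=\Psi_t+\Psi_uu_t+\Psi_pp_t+W_t.\label{utt}
\end{align}

Suppose first that $u_t=0$ at some point. It is a minimum point of $u_t$, and $p\ne0$ there. Use \eqref{pt} with $\Psi$ replaced by $0$, so that $W=u_t$ and $J_u=3\sigma u/\omega^2>0$. By \eqref{pde}, $p_\theta=0$ at the point. Differentiating \eqref{pde} in $t$ and \eqref{pt} in $\theta$ gives
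\[
J_uu_\theta p+\omega^{-3/2}W_{\theta\theta}+4\sqrt\omega\,W_{tt}=0 .
\]
This is impossible, since the first term is positive and the others are nonnegative.

Suppose now that $u_t=\Psi>0$ at some point, which is then a minimum point of $W$. There $\psi>0$, so $p^2\ge c'e^t$. Also $u\ge\sigma/5$. Since $\omega=1-\alpha e^{-t}+\sigma u^2$ and $\alpha e^{-t}<\min\{1,2\sigma\}$, it follows that $c'\le\omega\le1$.

By Lemma \ref{trace}, each derivative of $\Psi$ or $J$ in $p$ gains a factor $1/|p|$. Equations \eqref{pde}, \eqref{pt} and \eqref{utt} give, at the point,
\[
p_\theta=O(1),\qquad u_{tt}=O(1),\qquad p_t=O(|p|).
\]
Differentiating \eqref{pt} in $\theta$ and \eqref{utt} in $t$, we get
\[
p_{t\theta}=J_uu_\theta p+\omega^{-3/2}(\Psi_pp_{\theta\theta}+W_{\theta\theta})+O(1),\qquad u_{ttt}=\Psi_pp_{tt}+W_{tt}+O(1).
\]
Differentiating \eqref{pde} in $t$ and in $\theta$, and using $u_{\theta tt}=\omega^{3/2}p_{tt}+O(|p|)$, we get
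\[
p_{t\theta}+4\sqrt\omega\,u_{ttt}=O(1),\qquad \omega^{-3/2}p_{\theta\theta}+4\sqrt\omega\,p_{tt}=O(|p|).
\]
Together these four relations give
\[
J_u\,\omega^{3/2}p^2+\omega^{-3/2}W_{\theta\theta}+4\sqrt\omega\,W_{tt}=O(1).
\]
Hence $J_up^2\le C$.

On the other hand,
\[
J_u=\frac\sigma4+\frac{3\sigma}{\omega^2}\Big[u+2\sigma u^2\Psi-\omega(\Psi+u\Psi_u)\Big].
\]
We have $\Psi+u\Psi_u\le2\psi u+\sigma u^2/4$ and $\omega\le1-\sigma(1-u^2)$. So the bracket is at least
\[
u(1-2\psi+2\psi\sigma)-\tfrac14\sigma u^2-\tfrac14\sigma^2u^2(1-u^2)\ge\tfrac12\sigma u\ge0 .
\]
Thus $J_up^2\ge c'\sigma e^t/4=c'a/4$, a contradiction for large $a$.

\smallskip
\emph{Step 3: on $\Gamma$.} By Lemma \ref{trace}, it suffices to exclude a point of $\Gamma$ where $u_t=\psi$. At such a point $p\neq0$, since otherwise $u_t=u_\theta=0$. So the inner jet of $u$ is that of a model $V$ with $\beta\ne0$. The function $p$ is continuous across $\Gamma$, so $L$ can be computed from either side.

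Consider, on one side of $\Gamma$, a function $W=u_t-\hat\Psi(u,t,p)$ that vanishes at the point and has $\nabla W=\Lambda\nabla u$ there, with gradients taken in $(\theta,t)$. This condition and \eqref{pde} determine the second derivatives of $u$. Let $e=\omega^{-3/2}\hat\Psi_p$, and let $d_{ij}$ be the difference between these derivatives and their values for $\Lambda=0$. Then
\[
d_{\theta\theta}+4\omega^2d_{tt}=0,\qquad d_{\theta t}-e\,d_{\theta\theta}=\Lambda u_\theta,\qquad d_{tt}-e\,d_{\theta t}=\Lambda u_t .
\]
Solving this system, we find
\begin{equation}\label{hopf}
L=L|_{\Lambda=0}+\Lambda\,\frac{u_\theta^2+4\omega^2u_t^2}{u_\theta^2\,(1+4\omega^2e^2)} .
\end{equation}

Inside, take $\hat\Psi=\Psi^+$. For $u_n$, the function $W$ does not vanish near the point, by (G2), and it is positive on $\{u_n=1\}$, by (G1). So $W\ge0$ for $u$ on $\{u\ge1\}$ near the point, and $\Lambda\ge0$. The model has $W\equiv0$, and therefore
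\begin{equation}\label{Lin}
L\ge L(V).
\end{equation}

Suppose that $|\beta|\ge2$. Outside take $\hat\Psi=0$. Then $W=u_t\ge0$ on $\{u\le1\}$, so $\Lambda\le0$ and $u_{\theta t}/u_\theta\le0$. Since $u_t=0$ at the point, $|u_\theta|$ has nonpositive $t$-derivative along $\Gamma$. This contradicts \eqref{Lin} and Lemma \ref{trace}(b).

Suppose that $|\beta|\le2$. Outside take $\hat\Psi=\Psi$, so that again $\Lambda\le0$. For $\Lambda=0$ we have $p_\theta=O(1)$, as in Step 2, and \eqref{pt} gives $L|_{\Lambda=0}=J+O(p^{-2})$. At $u=1$ we have $\omega=1-e^{-t}$, $\omega_t=e^{-t}$ and $\omega_u=2\sigma$. Hence, by \eqref{hopf},
\[
L\le\psi+\tfrac14\sigma-3\sigma\psi+C\delta^2\le\tfrac12-\tfrac18(1-2\psi+\sigma)+C\delta^2 .
\]
The last inequality is affine in $\psi$, and it holds for $\psi=0$ and for $\psi=\frac12$. Comparing with \eqref{Lin} and Lemma \ref{trace}(a), we obtain
\[
1-2\psi+\sigma\le C\delta^2+C\delta(1-2\psi).
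\]
Since $\delta<a^{-1/2}$ and $\sigma\ge a\delta^2/2$, this is false for large $a$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

\begin{proof}[Proof of (i)]
Let $\mathcal S\subset\R\times C(\mathbb S^1)$ be the closed convex hull of the points $(\alpha\V(K),h_K)$, where $K$ is convex and $\V(K)<\infty$. The second component of each point of $\mathcal S$ is a support function. For $n\ge1$, minimize
\[
v+\frac1n\int e^{n(h-h_\Omega)}d\theta\qquad\text{over }(v,h)\in\mathcal S .
\]
A bound on this functional confines the corresponding bodies to a fixed ball, so a minimizer $(v_n,h_n)$ exists. Put $q_n=e^{n(h_n-h_\Omega)}$. By the first order condition, $(v_n,h_n)$ minimizes $v+\int hq_n$ over $\mathcal S$. Translation invariance gives $\int q_n\nu\,d\theta=0$, so $q_n$ is a density.

Write $(v_n,h_n)$ as a limit of convex combinations of points $(\alpha\V(K),h_K)$. By Proposition \ref{unique} and the compactness in Section \ref{aux}, those whose cost is close to the minimum are close to a translate of the minimizer of \eqref{D} for $q_n$. The others have vanishing total weight and vanishing weighted cost, and the cost controls the diameter. Hence
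\[
(v_n,h_n)=(\alpha|E_n|,h_{K_n})
\]
for a minimizer $(K_n,E_n,u_n)$ of \eqref{D} with density $q_n$. By Proposition \ref{convex}, $E_n$ is convex.

Comparison with the point $(\alpha\eps,h_\Omega)$ gives
\[
\alpha|E_n|+\frac1n\int e^{n(h_n-h_\Omega)}d\theta\le\alpha\eps+\frac{2\pi}n .
\]
So the $h_n$ are equi-Lipschitz, and $\limsup_n\max(h_n-h_\Omega)\le0$. Along a subsequence, $K_n$ converges to a subset of $\overline\Omega$, and $E_n$ converges to a convex set $E$ with $|E|\le\eps$. The $L^2$-normalized $u_n$ converge in $L^2$ to some $u\in H^1_0(\Omega)$ with $\Q_E(u)\le0$. Since $\V(\Omega)=\eps$, the set $E$ is optimal, and $|E_n|\to\eps$.
\end{proof}

\begin{proof}[Proof of (ii)]
For every convex $K$, the construction above and the bound $q\log q\ge-1/e$ give
\begin{equation}\label{dual}
\alpha\V(K)+\int h_Kq_n\ge\alpha|E_n|+\int h_nq_n\ge\alpha|E_n|+\int h_\Omega q_n-\frac{2\pi}{en}.
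\end{equation}
The first Dirichlet eigenvalue of $\Omega$ is less than $1$, so $\V(K)<\infty$ for some convex $K\Subset\Omega$. With this choice, \eqref{dual} bounds $\int q_n$. Along a subsequence, $q_n\,d\theta$ converges to a measure $\mathsf q$. By \eqref{dual}, every optimal triple $(\Omega,\tilde E,\tilde u)$ of \eqref{P} minimizes $\alpha|E|+\int h_K\,d\mathsf q$ among admissible triples.

Normalize so that $\tilde E=\{\tilde u>1\}$ and $E=\{u>1\}$, where $E$ is the convex optimal set found above. The derivation of \eqref{first} applies to fields $X$ supported near the given arc, because each point of the arc is the only support point for its normal. So $|\nabla\tilde u|^2d\mathcal H^1$ on the arc is determined by $\mathsf q$. Therefore $u$ and $\tilde u$ have the same Cauchy data there.

By unique continuation, $u=\tilde u$ in the component $\mathcal O$ of $\{u<1\}\cap\{\tilde u<1\}$ adjacent to the arc. Both functions equal $1$ on $\partial\mathcal O\cap\Omega$, so $\mathcal O$ is a component of $\{u<1\}$. By the maximum principle $\{u<1\}=\Omega\setminus\overline E$, and this set is connected. Hence $\tilde E\subset\overline E$. The two sets have the same area, so they coincide up to a null set.
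\end{proof}

\end{document}
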